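# A short proof of Wilson's conjecture on Pascal's triangle modulo a prime

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be an odd prime, and let $F(n)$ be the number of entries in the first $n$ rows of Pascal's triangle that are not divisible by $p$. Put
$$m=\frac{p+1}2,\qquad A=pm,\qquad \rho=\log_pA,\qquad \delta=2-\rho\in(0,1),\qquad \beta_p=\liminf_{n\to\infty}\frac{F(n)}{n^\rho}.$$
For integers $1\le\xi<p$ and $0\le\eta<m$, put
$$B_{\xi,\eta}=\frac{\xi+1}{2}\left(\xi+\frac{(p-2\eta)(p-2\eta+1)}{2p(p+1)}\right)\left(\xi+\frac12-\frac\eta p\right)^{-\rho}.$$

**Previous results.** Stein [4] showed that $F(n)/n^\rho$ is a continuous periodic function of $\log_pn$. Franco [2] proved Volodin's conjecture that $\beta_3=(3/2)^{1-\rho}$. Wilson [5] proved that $\beta_p\to1/2$. He conjectured that $\beta_p=(3/2)^{1-\rho}$ for $p=5,7$ and that $\beta_{11}=\frac{59}{44}(\frac{22}{31})^\rho$. The best result I know is the following theorem, which contains these conjectures.

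**Theorem 1** (Hwang, Janson and Tsai [3]). *For every prime $3\le p\le113$ we have $\beta_p=B_{\xi,\eta}$, where:*

| $p$ | 3–7 | 11–23 | 29 | 31–53 | 59–79 | 83–107 | 109–113 |
|---|---|---|---|---|---|---|---|
| $(\xi,\eta)$ | (1,0) | (1,1) | (2,1) | (2,2) | (2,3) | (2,4) | (2,5) |

The proof in [3], the only one I know, is computer-assisted. For each prime separately, it bounds a fractal function on a fine partition. It uses 8,566 subintervals for $p=23$ and 18,400 for $p=113$.

**What is new.** Sections 2–5 prove Theorem 1 with no partitions and no computer. One elementary inequality (Lemma 1) gives supporting lines for the fractal function, and then gives a closed-form test for a minimum. The numerical work for all 29 primes consists of fifteen values of one explicit formula and eight comparisons of logarithms. All are displayed in Section 5 and can be checked with a pocket calculator.

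The same lemmas also settle the main open question of [3] (Problem 1.3 there).

**Theorem 2.** *For every odd prime $p$, we have $\beta_p=\min_{\xi,\eta}B_{\xi,\eta}$.*

This is proved in Section 6, which is not needed for Theorem 1.

The continuous extension in Section 2 goes back to Stein. The candidate minimum points are due to [5] and [3], and the idea of using self-similarity around them comes from [3]. The only result assumed is Fine's formula [1]: if $n$ has base-$p$ digits $b_i$, then row $n$ has $\prod_i(b_i+1)$ entries not divisible by $p$.

## 2. Setup

Fine's formula gives $F(pn)=AF(n)$ and
$$F(ap^i+r)=\tbinom{a+1}2A^i+(a+1)F(r)\qquad(0\le a<p,\ 0\le r\le p^i).$$
So $f(n/p^i)=F(n)/A^i$ is well defined and increasing. Its increments along $p^{-i}\mathbb Z\cap[0,1]$ are at most $p^i/A^i$, which tends to $0$. Hence $f$ extends continuously to $[0,\infty)$, with
$$f(px)=Af(x),\qquad f(a+t)=(a+1)\left(\tfrac a2+f(t)\right)\quad(a=0,\dots,p-1;\ 0\le t\le1).\tag{1}$$
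The function $G(x)=f(x)/x^\rho$ is continuous for $x>0$ and satisfies $G(px)=G(x)$. Therefore
$$\beta_p=\min_{1\le x\le p}G(x).$$

Evaluating $f(p/2)$ by both formulas in (1) gives $f(\frac12)=\frac14$. Define
$$D(v)=f(\tfrac12+v)-\tfrac14-v\qquad(|v|\le\tfrac12).$$
Write $z=k+v$ with $k\in\mathbb Z$ and $|v|\le\frac12$. If $d$ and $d+k$ lie in $\{1,\dots,p\}$, then (1) gives
$$f(d-\tfrac12+z)=\frac{d(2d-1)}4+dz+Y_d(z),\quad\text{where}\quad Y_d(z)=\frac{z^2-v^2}2-\frac k4+(d+k)D(v).\tag{2}$$

We use (2) in two ways. Taking $d=m$ gives
$$A\,D(z/p)=Y_m(z)\qquad(|z|\le p/2).\tag{3}$$
Next, given $(\xi,\eta)$, put
$$x_0=\xi+\tfrac12-\tfrac\eta p,\qquad d=m-\eta,\qquad N=px_0,\qquad S=\frac{A\xi}2+\frac{d(2d-1)}4=\frac{mN-\eta(d-\frac12)}2.$$
Then (1) and (2) give
$$f(x_0+z/p)=\frac{\xi+1}A\bigl(S+dz+Y_d(z)\bigr)\qquad\text{whenever }x_0+z/p\in[\xi,\xi+1].\tag{4}$$
In particular, $G(x_0)=B_{\xi,\eta}$.

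## 3. The corner of $f$ at $1/2$

Put
$$\lambda=\frac34-\frac1{4m},\qquad V(v)=\frac1m\max\left(\frac v4,\,-\lambda v\right),\qquad W(c,\kappa)=\left[\kappa-\frac34,\ \frac14-\kappa\right]\cap\left[-\frac{\lambda c}m,\ \frac{3c}{4m}-\frac12\right].$$

**Lemma 1.** *Let $0<c\le m$, $0\le\kappa\le\frac14$ and $\theta\in W(c,\kappa)$. If $z=k+v$, where $k\ge-c$ is an integer and $|v|\le\frac12$, then*
$$\frac{z^2-v^2}2-\frac k4+(c+k)V(v)\ \ge\ \theta z+\kappa(z^2-v^2).$$

*Proof.* Put $b=\frac12-\kappa\ge\frac14$ and $\tau=\theta+\frac14$, so that $|\tau|\le b$. The difference of the two sides is
$$R=b(z^2-v^2)-\tau z+\tfrac v4+(c+k)V(v).$$
Since $z^2-v^2=k^2+2kv$, for fixed $k$ this is affine in $v$ on $[-\frac12,0]$ and on $[0,\frac12]$. So we may assume $v\in\{0,\pm\frac12\}$.

If $v=0$, then $R=bk^2-\tau k\ge0$. If $|v|=\frac12$ and $|z|\ge\frac32$, then
$$R\ge b(z^2-|z|-\tfrac14)-\tfrac18\ge\tfrac b2-\tfrac18\ge0.$$
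Four cases remain:

| $(k,v)$ | $(0,\frac12)$ | $(1,-\frac12)$ | $(0,-\frac12)$ | $(-1,\frac12)$ |
|---|---|---|---|---|
| $2R$ | $\frac c{4m}-\theta$ | $\frac{\lambda(c+1)}m-\frac12-\theta$ | $\frac{\lambda c}m+\theta$ | $\frac12+\frac{c-1}{4m}+\theta$ |

Because $c\le m$, the first two entries are at least $\frac{3c}{4m}-\frac12-\theta\ge0$, and the last two are at least $\frac{\lambda c}m+\theta\ge0$. ∎

**Lemma 2.** *For $|s|\le\frac12$ we have $D(s)\ge V(s)$ and $D(s)\ge s^2/3$. If also $s\le0$, then $D(s)\ge\frac p{p+1}s^2$.*

*Proof.* Write $z=ps=k+v$ with $|k|<m$. Let $\varepsilon=\max_{[-1/2,1/2]}(V-D)\ge0$. Apply Lemma 1 with $c=m$, $\kappa=0$ and both $\theta=\frac14$ and $\theta=-\lambda$. By (3),
$$AD(s)=Y_m(z)\ge\max(z/4,-\lambda z)-(m+k)\varepsilon\ge AV(s)-p\varepsilon.$$
Hence $\varepsilon\le\varepsilon/m$, so $\varepsilon=0$ and $D\ge V$.

In particular $mD(v)\ge|v|/4\ge v^2/2$, so (2) gives $Y_m(z)\ge z^2/2-k/4$ when $k\ge0$. When $k<0$ we have $-k/4\ge v^2/2$, so $Y_m(z)\ge z^2/2$. Consequently:

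- if $z\le0$, then $Y_m(z)\ge z^2/2$;
- if $z\ge1$, then $k\le z^2$, so $Y_m(z)\ge z^2/4$;
- if $0\le z\le1$, then $Y_m(z)\ge z/4\ge z^2/4$ by the first paragraph.

Now use (3) and $p^2/A=2p/(p+1)\ge3/2$. ∎

## 4. The minimum on a unit interval

A second application of Lemma 1 locates the minimum of $G$ between consecutive integers.

**Lemma 3.** *Given $(\xi,\eta)$, put*
$$\kappa=\frac1{4\xi+2},\qquad W=W(m-\eta-3\kappa,\ \kappa),\qquad \theta=\eta-\frac{\delta(p+1)}4-\frac{\rho\eta}2\cdot\frac{p-2\eta}{(2\xi+1)p-2\eta}.\tag{5}$$
*If $\delta(p+1)\ge1+\eta$ and $\theta\in W$, then $\min_{[\xi,\xi+1]}G=B_{\xi,\eta}$.*

*Proof.* In the notation of (4), we have $\theta=\rho S/N-d$. The first hypothesis gives $(1-\delta)(p+1)\le p-\eta\le2N/(2\xi+1)$. Since $S\le mN/2$, it follows that $(1-\delta)S/N^2\le\kappa$.

Bernoulli's inequality gives $(1+r)^\rho\le(1+r)(1+(1-\delta)r)$ for $r>-1$. Thus
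$$S(1+z/N)^\rho\le S+dz+\theta z+\kappa z^2.$$
By (4), it suffices to prove $Y_d(z)\ge\theta z+\kappa z^2$. Put $c=d-3\kappa$, so that $c+k\ge1-3\kappa>0$. Lemma 2 gives $(d+k)D(v)\ge(c+k)V(v)+\kappa v^2$, and Lemma 1 finishes the proof. ∎

On the other unit intervals a lower bound is enough. For integers $1\le a<p$, put
$$g_a=G(a+\tfrac12)=\frac{a+1}{2a+1}\left(a+\tfrac12\right)^\delta,\qquad K_a=\frac{(2a+1)p}{p+1}-1,\qquad \ell_a=\log g_a-\frac{\delta^2}{4K_a}.$$

**Lemma 4.** *We have $\log G\ge\ell_a$ on $[a,a+1]$, and $G>g_a$ on $(a+\frac12,a+1]$.*

*Proof.* For $x=a+\frac12+v$, formula (1) reads
$$f(x)=\frac{a+1}{2a+1}\left(x^2+(2a+1)D(v)-v^2\right).$$
If $v>0$, Lemma 2 gives $G(x)\ge\frac{a+1}{2a+1}x^\delta>g_a$. If $v\le0$, put $r=|v|/x$. Lemma 2 and the inequality $\delta r\le K_ar^2+\delta^2/(4K_a)$ give
$$\frac{G(x)}{g_a}\ge\frac{1+K_ar^2}{(1+r)^\delta}\ge\frac{1+K_ar^2}{1+\delta r}\ge\frac1{1+\delta^2/(4K_a)}\ge e^{-\delta^2/(4K_a)}.\tag{6}$$
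∎

## 5. Proof of Theorem 1

Regard $p\ge3$ for a moment as a real variable. The quantity
$$\delta(p+1)=\frac{p+1}{\log p}\,\log\frac{2p}{p+1}$$
exceeds $e\log\frac32>1$, and both its factors increase for $p\ge5$. Also
$$\frac{d\rho}{dp}=\frac{\delta(p+1)-1}{p(p+1)\log p}>0,$$
so $\delta$ decreases with $p$.

**The interval $[\xi,\xi+1]$.** Fix $(\xi,\eta)$. By these remarks, $\theta$ in (5) decreases with $p$ for $p\ge5$. The interval $W$ grows with $p$, since $\lambda$ and $c/m=1-(\eta+3\kappa)/m$ do. So it is enough to evaluate $\theta$ at the ends of each range below. The values of $\delta$ and $\theta$ are rounded.

| $p$ | $(\xi,\eta)$ | $\delta$ at the ends | $\theta$ at the ends | $W$ at the first prime contains |
|---|---|---|---|---|
| 3 | (1,0) | .36907 | −.369 | [−.46, .06] |
| 5 | (1,0) | .31739 | −.476 | [−.55, .08] |
| 7 | (1,0) | .28759 | −.575 | [−.58, .08] |
| 11–23 | (1,1) | .25278, .20749 | −.012, −.526 | [−.53, .06] |
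| 29 | (2,1) | .19578 | −.639 | [−.65, .15] |
| 31–47 | (2,2) | .19260, .17456 | .136, −.435 | [−.62, .14] |
| 53 | (2,2) | .16988 | −.637 | [−.65, .15] |
| 59–79 | (2,3) | .16587, .15576 | .007, −.634 | [−.65, .15] |
| 83–107 | (2,4) | .15415, .14634 | .083, −.648 | [−.65, .15] |
| 109–113 | (2,5) | .14580, .14476 | .133, .014 | [−.65, .15] |

Moreover $\delta(p+1)$ exceeds $1$ always, $3$ for $p\ge11$, and $6$ for $p\ge31$. So Lemma 3 shows that $B=B_{\xi,\eta}$ is the minimum of $G$ on $[\xi,\xi+1]$. In particular $B\le g_\xi$.

**The other intervals.** By Lemma 4, it remains to show that $\log B\le\ell_a$ for $a\ne\xi$. We have
$$\frac{d}{da}\log g_a=\frac1{a+1}-\frac{1-\delta}{a+1/2},$$
so $\ell_a$ increases with $a$ once $\delta(a+1)\ge\frac12$. In the table, $\delta>\frac16$ when $\xi=1$ and $\delta>\frac18$ when $\xi=2$. Hence only $a=\xi\pm1$ need be considered.

Note that $\delta=.21799$ at $p=19$ and $\delta=.14806$ at $p=101$. Each middle expression below is monotone in $\delta\in(0,1)$, so one evaluation proves each line.

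(a) For $p\le19$ we have $\delta>.217$, and
$$\ell_2-\log g_1\ge\log\tfrac9{10}+\delta\log\tfrac53-\delta^2/11>.001.$$

(b) For all $p\ge29$ we have $\delta<.196$, and
$$\ell_1-\log g_2\ge\log\tfrac{10}9-\delta\log\tfrac53-\delta^2/7.6>.0001.$$

(c) For $29\le p\le101$ we have $\delta>.148$, and
$$\ell_3-\log g_2\ge\log\tfrac{20}{21}+\delta\log\tfrac75-\delta^2/23>.00005.$$

Since $B\le g_\xi$, this leaves only $a=\xi+1$ for five primes, which we compare directly.

| $p$ | 23 | 103 | 107 | 109 | 113 |
|---|---|---|---|---|---|
| $\log B$ | −.32449 | −.37687 | −.37788 | −.37837 | −.37932 |
| $\ell_{\xi+1}$ | −.32354 | −.37579 | −.37718 | −.37785 | −.37915 |

This proves Theorem 1, and with it Wilson's conjectures for $p=5,7,11$. ∎

## 6. All odd primes: proof of Theorem 2

By Theorem 1 we may assume $p\ge127$, so that $m\ge64$ and $\delta<.1415$. We show that every minimum point of $G$ in $[1,p]$ has the form $\xi+\frac12-\eta/p$.

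**Step 1: a sharper left slope.** We claim that
$$mD(s)/|s|\ge\tfrac34-\tfrac1{4m^2}\qquad(-\tfrac12\le s<0).\tag{7}$$
By (3), $D(s/p)=D(s)/p$. So we may assume $z=ps\le-\frac12$. The left side of (7) equals $Y_m(z)/|z|$. If $z\le-\frac32$, use $Y_m(z)\ge z^2/2$. Otherwise $z=-1+u$ with $|u|\le\frac12$, and
$$Y_m(z)-\tfrac34|z|=(m-1)D(u)-u/4.$$
Since $D(u)\ge u^2/3$, this is nonnegative unless $0<u<1/(m+1)$. In that range, $D\ge V$ shows that it is at least $-u/(4m)\ge-|z|/(4m^2)$. This proves (7).

**Step 2: the rough position of a minimum.** Let $x\in[1,p]$ minimize $G$. By Lemma 4 and (b), we can write $x=X-w$, where $X=\xi+\frac12$, $2\le\xi<p$ and $0\le w\le\frac12$. Since $G(x)\le g_\xi$, (6) gives $w/x\le\delta/K_\xi$. Hence
$$w\le\delta X/K_\xi<.64\,\delta.\tag{8}$$
From $\ell_\xi\le\log G(x)\le\log g_{\xi-1}$ and $4K_\xi\ge7\xi$ we get
$$\delta\log\frac{2\xi+1}{2\xi-1}-\frac{\delta^2}{7\xi}\le\log\left(1+\frac1{(\xi+1)(2\xi-1)}\right).$$
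For $\xi=4$ this forces $\delta<.114$. For $\xi\ge5$, the bounds $\log\frac{2\xi+1}{2\xi-1}\ge\frac1\xi$ and $\log(1+t)\le t$ give $X\delta(1-\delta/7)\le\frac{55}{108}$. As $\delta<.1415$, we conclude for every $\xi$ that
$$X\delta<.52.\tag{9}$$

**Step 3: slope and curvature.** Write $pw=\eta-v$ with $\eta\ge0$ an integer and $|v|\le\frac12$. In the notation of (4), $x=x_0+v/p$, and (8) gives $d>50$. Suppose for a contradiction that $v\ne0$. Put
$$P(z)=\frac{A\beta_p}{\xi+1}\left(x_0+\frac zp\right)^\rho,\qquad \sigma=P'(v),\qquad \Lambda=\frac{mD(v)}{|v|},\qquad q=d+v=m-pw.$$
By (4), $P(z)\le S+dz+Y_d(z)$, with equality at $z=v$. By (1), $P(v)=\frac A2(x-w+2D(-w))$. Since $\sigma=\rho P(v)/(px)$, the last bound of Lemma 2 gives
$$\sigma\ge\frac\rho2\left(m-\frac{q(m-q)}{px}\right)\ge\frac{\rho m}2\left(1-\frac m{8p}\right)>.87\,m.\tag{10}$$

Let $J$ be whichever of $[-1,0]$ and $[0,1]$ contains $v$, and let $j$ be its right endpoint. Then $N+j\le pX$, because $v>0$ implies $\eta\ge1$. As $P'$ increases and $P''$ decreases, on $J$ we have
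$$P''\ge\frac{(1-\delta)P'(j)}{N+j}\ge2\gamma,\qquad\text{where }\gamma=\frac{(1-\delta)\sigma}{2pX}.$$
So $P(z)-S-dz-\gamma z^2$ is convex on $J$. Compare its value at $v$ with its values at the endpoints, using $Y_d(0)=0$, $Y_d(1)=\frac14$ and $Y_d(-1)=\frac34$. This gives
$$\frac{d\Lambda}m+\gamma(1-|v|)\le\begin{cases}1/4,&v>0,\\ 3/4,&v<0.\end{cases}\tag{11}$$

**Step 4: the case $v>0$.** Lemma 2 gives $\Lambda\ge mv/3$, so (11) yields $v\le3/(4d)<.015$. Lemma 2 also gives $\Lambda\ge\frac14$. Using (10), (11), (8) and $1/m<2\delta$, we obtain
$$\frac{.72}X<4\gamma(1-v)\le\frac\eta m\le2w+\frac vm<1.31\,\delta.$$
This contradicts (9).

**Step 5: the case $v<0$.** By convexity,
$$\sigma\le\frac{P(0)-P(v)}{|v|}\le d\left(1-\frac\Lambda m\right).\tag{12}$$
Hence $d>.87m$ by (10). Also $\Lambda>.749$ by (7), so $\sigma<d-.65$. Thus $m/2<\sigma<q\le m$ and $p>2\sigma+.3$. It follows that
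$$q(m-q)\le\sigma(m-\sigma),\qquad px=p\xi+q-\tfrac12\ge(2\xi+1)\sigma.$$
Substituting in the first inequality of (10) and rearranging gives
$$\frac m\sigma-1\le\frac{2\xi+1}{2\xi}\cdot\frac\delta{2-\delta}.\tag{13}$$

In the other direction, (11) gives $\Lambda<1$, while Lemma 2 gives $\Lambda\ge p|v|/2$. So $|v|<2/p$. Multiply (11) by $4m/(3\sigma)$ and use (12), (7) and $X\ge\frac52$:
$$\frac m\sigma\ge\frac43\left(\Lambda+\frac{\Lambda^2}m\right)+\frac{1-\delta}{3X}\left(1+\frac1p\right)\left(1-\frac2p\right)\ge\left(1+\frac{.74}m\right)+\left(\frac{1-\delta}{3X}-\frac{.07}m\right).$$
Since $.67>\frac23$, this and (13) imply
$$\frac{1-\delta}{2\xi+1}+\frac1m\le\frac{3(2\xi+1)}{4\xi}\cdot\frac\delta{2-\delta}.\tag{14}$$

If $\xi\ge5$, then (14) and (9) give $(1-\delta)(2-\delta)\le3.3X\delta<1.716$. But (9) also gives $\delta<.095$, so $(1-\delta)(2-\delta)>1.72$, a contradiction. In the remaining cases (14) fails as well:

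| case | bounds used | left side exceeds | right side is below |
|---|---|---|---|
| $\xi=2$ | $\delta<.1415$ | .171 | .143 |
| $\xi=3$, $p\le181$ | $\delta<.1415$, $m\le91$ | .1336 | .1333 |
| $\xi=3$, $p\ge191$ | $\delta<.131$ | .124 | .123 |
| $\xi=4$, $p\le523$ | $\delta<.114$, $m\le262$ | .1022 | .1021 |
| $\xi=4$, $p\ge541$ | $\delta<.11$ | .0988 | .0983 |

No prime lies strictly between 181 and 191, or between 523 and 541, so these cases are exhaustive.

Therefore $v=0$ and $\beta_p=G(x_0)=B_{\xi,\eta}$. Every $B_{\xi,\eta}$ is a value of $G$, so Theorem 2 follows. ∎

## References

[1] N. J. Fine, Binomial coefficients modulo a prime, *Amer. Math. Monthly* 54 (1947), 589–592.

[2] Z. M. Franco, Distribution of binomial coefficients modulo three, *Fibonacci Quart.* 36 (1998), no. 3.

[3] H.-K. Hwang, S. Janson and T.-H. Tsai, Periodic minimum in the count of binomial coefficients not divisible by a prime, arXiv:2408.06817 (2024).

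[4] A. H. Stein, Binomial coefficients not divisible by a prime, *Lecture Notes in Math.* 1383, Springer, 1989, 170–177.

[5] B. Wilson, Asymptotic behavior of Pascal's triangle modulo a prime, *Acta Arith.* 83 (1998), 105–116.
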